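\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\fd}{\mathfrak d}
\newcommand{\mco}{\operatorname{co}^{\rm mat}}
\newcommand{\cmco}{\overline{\operatorname{co}}^{\rm mat}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr_0}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Exponential Approximation of Matrix Convex Hulls]{Matrix Convex Hulls: Exponential Approximation Without Exact Lifts}
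\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helton, Klep and McCullough proved that the free Lasserre--Parrilo relaxations of an archimedean free semialgebraic set $\cD_p$ converge, at each matrix size, to its operator convex hull. We show that if $p$ is strictly star-shaped, then the convergence is exponentially fast and uniform over all matrix sizes, and the approximating points lie in the matrix convex hull itself.

The result is sharp for the bent TV screen $p=1-x_1^2-x_2^4$, where the error of the $d$-th relaxation is $e^{-\Theta(d)}$. Moreover, the closed matrix convex hull of the bent TV screen is not the projection of any free spectrahedron. This answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric free matrix polynomial $p$ cuts out the set $\cD_p$ of tuples $X$ of self-adjoint matrices, of all sizes, with $p(X)\succeq0$. Such a set is seldom convex, and one wants to describe its matrix convex hull $\mco\cD_p$ by linear matrix inequalities. For this purpose Helton, Klep and McCullough \cite{HKM16} introduced free versions $\hat\cL_p(n;d)$ of the Lasserre--Parrilo relaxations \cite{Las09}. Here $n$ is the matrix size and $d$ is the order of the relaxation.

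Their main result is the clamping down theorem \cite[Theorem 6.1, Corollary 6.2]{HKM16}: for archimedean $p$ and fixed $n$, these sets decrease to the operator convex hull of $\cD_p$. The proof is by compactness. It gives no rate and no control of the dependence on $n$, and its limit is built from operators rather than matrices.

We remove these three limitations when shrinking a feasible point toward $0$ makes it strictly feasible at a linear rate. For such $p$, \emph{there are $C>0$ and $\rho<1$ such that}
\[
(1-C\rho^d)\,\hat\cL_p(n;d)\ \subseteq\ \mco\cD_p(n)\ \subseteq\ \hat\cL_p(n;d)
\]
\emph{for all large $d$, simultaneously for all $n$.} See Theorem \ref{thm:main}. The archimedean hypothesis alone does not suffice for this (Subsection \ref{ssec:stengle}).

The test case in \cite{HKM16} is the bent TV screen $p=1-x_1^2-x_2^4$. That paper treats the failure of the first relaxation, and leaves open whether the closed hull is the projection of some free spectrahedron \cite[\S4.2]{HKM16}. We prove that \emph{the error of the $d$-th relaxation is at least $e^{-Cd}$} (Theorem \ref{thm:lower}) and that \emph{no free spectrahedron projects onto the hull} (Theorem \ref{thm:nolift}). So approximation cannot be avoided even in this example, and the exponential rate is the true one.

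\subsection{Context and Perspective}
The relaxations are matrix-valued forms of the hierarchy of \cite{PNA10}, which is dual to the Positivstellensatz of \cite{HM04}. They are exact for monic linear pencils \cite{HKM12}, and were extended to partial convexity in \cite{KMS}. The rates we know of in noncommutative optimization concern the finite-dimensional Pauli algebras \cite{ABRB,KLM}. In the commutative theory, the optimal worst-case rates announced in \cite{B+} are polynomial, namely $\Theta(d^{-4})$ under a constraint qualification. Exponential rates are known there under local optimality conditions on the objective \cite{BR23}. Theorem \ref{thm:main} needs no condition on an objective.

The closest qualitative result is due to Loring and Shulman \cite{LS12}. They lift homogeneous norm relations by cutting down with quasicentral approximate units, which yields residual finite-dimensionality. Our cutoff is a quantitative relative of theirs. We combine it with the IMS localization technique for Schr\"odinger operators \cite{CFKS}.

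On the negative side, Alekseev, Netzer and Thom \cite{ANT19} constructed free hulls that are not semialgebraic at the scalar level, and Scheiderer \cite{Sch18} found convex semialgebraic sets that are not spectrahedral shadows. For quantum correlations, failure of finite convergence and of semialgebraicity is shown in \cite{Cha,Pak,GJL}. These results do not cover the TV screen, whose scalar level is a spectrahedral shadow; see \cite{EHKM18} for further study of this example. From \cite{Sch18} we borrow the idea of making a hypothetical lift analytic by semialgebraic choice. Our obstruction comes from the points of the curve $x_1^2+x_2^4=1$ with both coordinates imaginary. It uses matrices of unbounded size, and we make no claim about lifts of a single level of the hull.

\subsection{Guide to the Paper}
\begin{itemize}
\item Section \ref{sec:def} fixes notation and lists the results we quote.
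\item Section \ref{sec:main} proves exponential convergence.
\item Section \ref{sec:pencils} constructs linear pencils tangent to the TV screen.
\item Sections \ref{sec:lower} and \ref{sec:nolift} use them to prove the lower bound and to rule out exact lifts.
\item Section \ref{sec:ex} illustrates the scope of the main theorem.
\end{itemize}

\section{Free Sets and Their Relaxations}\label{sec:def}

\subsection{Hulls and Spectrahedrops}
Let $p=\sum p_\gamma\gamma$ be a symmetric $\ell\times\ell$ matrix polynomial in the free self-adjoint variables $x_1,\dots,x_g$. We write $\cD_p(n)$ for the set of tuples of complex self-adjoint $n\times n$ matrices with $p(X)\succeq0$, and $\cD_p^\infty$ for the solutions in bounded self-adjoint operators. The \textbf{matrix convex hull} $\mco\cD_p$ consists of the tuples $V^*XV$ with $X\in\cD_p$ and $V$ an isometry. Its levelwise closure is $\cmco\cD_p$.

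A \textbf{linear pencil} $\Lambda$ is a symmetric matrix polynomial of degree at most one. It is \textbf{monic} if $\Lambda(0)=I$. A \textbf{free spectrahedrop} is the projection of some $\cD_\Lambda$ onto a subset of its variables. If it has $0$ in its interior, then $\Lambda$ can be taken monic \cite[\S4.1]{HKM16}.

A \textbf{weighted sum of squares} is a finite sum $\sum s_j^*s_j+\sum f_j^*pf_j$ with matrix polynomials $s_j,f_j$. The polynomial $p$ is \textbf{archimedean} if $C-\sum x_j^2$ is such a sum for some $C$. In that case every symmetric matrix polynomial that is $\succeq\epsilon I$ on $\cD_p^\infty$, for some $\epsilon>0$, is a weighted sum of squares. This is the Positivstellensatz of \cite{HM04}; see also \cite[\S2]{ANT19}.

\begin{defn}
The polynomial $p$ is \textbf{strictly star-shaped} if $p(0)\succ0$ and there is a $c>0$ such that
\begin{equation}\label{eq:star}
p(tX)\succeq c(1-t)I\qquad\text{for all }X\in\cD_p^\infty,\ 0\le t\le1.
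\end{equation}
\end{defn}

The polynomial $p=1-x_1^2-x_2^4$ satisfies \eqref{eq:star} with $c=1$. It is archimedean because $\frac54-x_1^2-x_2^2=(x_2^2-\frac12)^2+p$.

\subsection{The Relaxations}
As in \cite{HKM16}, $\cL_p(n;d)$ is the set of families $(Y_\alpha)$ of $n\times n$ matrices, indexed by words of length at most $2d+\deg p+1$, with $Y_\varnothing=I$, $Y_{\alpha^*}=Y_\alpha^*$ and
\[
\big(Y_{\alpha^*\beta}\big)_{|\alpha|,|\beta|\le d+\lceil\frac12\deg p\rceil}\succeq0,
\qquad
\Big(\sum_\gamma p_\gamma\otimes Y_{\alpha^*\gamma\beta}\Big)_{|\alpha|,|\beta|\le d}\succeq0 .
\]
These are the \textbf{Hankel} and \textbf{localizing} matrices. The set $\hat\cL_p(n;d)$ of all $\hat Y=(Y_{x_1},\dots,Y_{x_g})$ contains every $n\times n$ compression of a point of $\cD_p^\infty$. The \textbf{uniform error} is
\[
\varepsilon_d(p)=\inf\big\{\varepsilon>0:\ \hat\cL_p(n;d)\subseteq(1+\varepsilon)\mco\cD_p(n)\text{ for all }n\big\}.
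\]

\section{Exponential Clamping Down}\label{sec:main}

\begin{thm}\label{thm:main}
Let $p$ be archimedean and strictly star-shaped. There are $C>0$, $\rho\in(0,1)$ and $d_1$, depending only on $p$, with the following property. For every $n$, every $d\ge d_1$ and every $Y\in\cL_p(n;d)$, there are a tuple $X\in\cD_p$ of size at most $n(1+g+\dots+g^d)$ and an isometry $V$ such that
\[
V^*XV=(1-C\rho^d)\hat Y,\qquad \|V^*X^\alpha V-Y_\alpha\|\le C_\alpha\rho^d\quad(|\alpha|\le d-d_1),
\]
where $C_\alpha$ depends only on $p$ and $\alpha$. In particular, $\varepsilon_d(p)=O(\rho^d)$.
\end{thm}

By the second estimate, the $d$-th relaxation computes the bottom of the spectrum over $\cD_p$ of any symmetric matrix polynomial to within $O(\rho^d)$. By the first, a pencil that is positive semidefinite on $\cD_p$ is so on $\cD_p^\infty$.

\subsection{Two Lemmas}
In this section $r=\deg p$, and $c$ is the constant in \eqref{eq:star}.

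\begin{lem}\label{lem:split}
There is a $\lambda\ge1$ such that, with $a(\theta)=\max\{1-\lambda\theta,0\}$,
\[
p((1-\theta)x)=a(\theta)^2p(x)+\theta e_\theta(x)\qquad(0\le\theta\le1).
\]
Here $e_\theta$ is symmetric, has degree at most $r$ and is Lipschitz in $\theta$, and $e_1=p(0)$. Each $e_\theta-\frac c4I$ is a weighted sum of squares, with degrees bounded independently of $\theta$.
\end{lem}

\begin{proof}
The quotient $q_\theta=\theta^{-1}(p((1-\theta)x)-p(x))$ is a polynomial in $\theta$. Put $e_\theta=q_\theta+\theta^{-1}(1-a(\theta)^2)p$. If $\theta\ge1/\lambda$, then $e_\theta\succeq c$ on $\cD_p^\infty$ by \eqref{eq:star}. If $\theta\le1/\lambda$, the coefficient of $p$ is $2\lambda-\lambda^2\theta\ge\lambda$. Hence, on the bounded set $\cD_p^\infty$,
\[
e_\theta\succeq e_{1/\lambda}+(q_\theta-q_{1/\lambda})\succeq c/2
\]
once $\lambda$ is large. The compact family $\{e_\theta-\frac c4I\}$ therefore lies in the convex hull of finitely many symmetric polynomials that are $\succeq c/8$ on $\cD_p^\infty$. Apply the Positivstellensatz to each of these.
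\end{proof}

\begin{lem}\label{lem:gns}
There are $d_0$ and $C$, depending only on $p$, such that the following holds. If $Y\in\cL_p(n;d)$ and $D=d-d_0\ge r$, then there is a tuple $Z$ of self-adjoint block tridiagonal operators on a Hilbert space $\cH_0\oplus\dots\oplus\cH_D$, with $\cH_0=\C^n$ and $\dim\cH_k\le ng^k$, such that
\begin{enumerate}
\item $\|Z_j\|\le C$, and the $(0,0)$ block of $Z^\alpha$ is $Y_\alpha$ for $|\alpha|\le D$;
\item the quadratic forms of $p(Z)$ and of $e_\theta(Z)-\frac c4I$ are nonnegative on $\C^\ell\otimes\bigoplus_{k\le D-r}\cH_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d_0\ge1$ bound the degrees of all $s_j,f_j$ in Lemma \ref{lem:split} and in the archimedean identity. The Hankel matrix defines a semi-inner product on $\C^n$-valued polynomials of degree at most $d$. Let $\cE_k$ be the image, modulo null vectors, of those of degree at most $k$, and put $\cH_k=\cE_k\ominus\cE_{k-1}$.

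For $\deg u\le D$, the archimedean identity and positivity of the Hankel and localizing matrices give $\|x_ju\|\le C\|u\|$. So multiplication by $x_j$ is a well-defined map $\cE_D\to\cE_{D+1}$ of norm at most $C$. Its compression $Z_j$ to $\cE_D$ is self-adjoint and sends $\cE_k$ into $\cE_{k+1}$, so it is tridiagonal. Since $Z^\alpha u=\alpha u$ whenever $|\alpha|+\deg u\le D$, both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We shrink $Z$ by an amount that grows geometrically with the degree. The error caused by the variation of this amount is then a small multiple of the positivity gained.

Let $B\ge r$ be an integer, to be chosen in terms of $p$ alone. Put $\gamma=B^{-2}$ and $D_1=D-r-B$, and take $d$ so large that $D_1>0$. Define
\[
\theta_k=\min\{1,e^{\gamma(k-D_1)}\}\quad(k\in\Z),\qquad
(X_j)_{kl}=\Big(1-\frac{\theta_k+\theta_l}2\Big)(Z_j)_{kl},
\]
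and let $\Theta$ act as $\theta_k$ on $\cH_k$. Implied constants below depend only on $p$.

If $|k-l|\le r$, then $\theta_l=\theta_k(1+O(\gamma))$. Expanding each word into products of blocks and using Lemma \ref{lem:split}, we obtain
\begin{align*}
p(X)_{kl}&=p((1-\theta_k)Z)_{kl}+O(\gamma\theta_k)\\
&=a(\theta_k)a(\theta_l)\,p(Z)_{kl}+\sqrt{\theta_k\theta_l}\,\big(e_{\theta_k}(Z)_{kl}+O(\gamma)\big).
\end{align*}
For $i\in\Z$ let $P_i$ be the projection onto the blocks with $i\le k<i+B$, and set
\[
E=\frac1B\sum_{i\in\Z}P_i\,e_{\theta_i}(Z)\,P_i .
\]
Exactly $B-|k-l|$ terms contribute to $E_{kl}$, and for these $|\theta_i-\theta_k|\le\gamma B$. Thus $E_{kl}=e_{\theta_k}(Z)_{kl}+O(1/B)$. All blocks with $|k-l|>r$ vanish, so the blockwise estimates give
\begin{equation}\label{eq:garding}
p(X)=a(\Theta)\,p(Z)\,a(\Theta)+\Theta^{1/2}(E+E')\Theta^{1/2},\qquad\|E'\|=O(1/B).
\end{equation}

The first term is positive semidefinite by Lemma \ref{lem:gns}, since $a(\theta_k)=0$ for $k\ge D_1$. Also $P_ie_{\theta_i}(Z)P_i\succeq\frac c4P_i$ for every $i$. For $i<D_1$ this is Lemma \ref{lem:gns}, and for $i\ge D_1$ it holds because $e_1=p(0)\succeq c$. Hence $E\succeq c/4$. Fix $B$ so that $\|E'\|\le c/4$. Then $p(X)\succeq0$.

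Let $V$ be the inclusion of $\cH_0$ and $\rho=e^{-\gamma}$. Then $V^*XV=(1-\theta_0)\hat Y$, and $\theta_0=e^{\gamma(d_0+r+B)}\rho^d$. Only blocks with $k\le|\alpha|$ enter $V^*X^\alpha V$, and for these $\theta_k\le e^{\gamma|\alpha|}\theta_0$. This gives the estimate for higher moments. \qed

\section{Pencils Tangent to the Bent TV Screen}\label{sec:pencils}

In Sections \ref{sec:pencils}--\ref{sec:nolift}, $p=1-x_1^2-x_2^4$. We construct pencils that support $\cD_p$ and whose Lagrange multipliers are far larger than the nearby coefficients of the pencil.

\subsection{Tangent Pencils and Multipliers}
We call integers \textbf{sites}. Let $\sigma$ exchange the sites $2j-1$ and $2j$, and let $\tau$ exchange $2j$ and $2j+1$, for all $j$. Their orbits are \textbf{edges}, and both act on $\ell^2(\Z)$. Let $F$ be a finite nonempty set of \textbf{nodes} with a function $\nu:F\to(0,1)$. We identify functions on $F$ with diagonal matrices and put
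\[
\xi=\sqrt{1-\nu^2},\qquad\eta=\sqrt\nu,\qquad P=\sigma\otimes\xi,\qquad Q=\tau\otimes\eta .
\]
Then $P^2+Q^4=I$ on $\ell^2(\Z)\otimes\C^F$. A matrix $A$ on this space has site blocks $A_{ij}$ and node blocks $A(z,w)$. Write $\Tr A=A_{00}+A_{-1,-1}$.

Consider pencils $L=A_0-A_1x_1-A_2x_2$ whose coefficients are finitely supported matrices on this space. Call $L$ \textbf{positive} if $L\succeq0$ on $\cD_p$. In that case
\begin{equation}\label{eq:trace}
\tr(A_0-A_1X_1-A_2X_2)\ge0
\end{equation}
for every $X\in\cD_p^\infty$ on the same space. Indeed, $X^{\sf T}\in\cD_p^\infty$, and \eqref{eq:trace} is the quadratic form of $L(X^{\sf T})$ at $\sum e\otimes e$, summed over the basis vectors in the support of $L$.

A positive $L$ is \textbf{tangent} if equality holds in \eqref{eq:trace} at $(P,Q)$. This trace is a sum of nonnegative terms, one for each node. So a positive $L$ is tangent if and only if each diagonal node block $L(z,z)$ is.

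\begin{lem}\label{lem:mult}
If $L$ is tangent, then its \textbf{multiplier}
\[
\mathsf m(z,w)=\frac{\Tr(\sigma A_1)(z,w)}{\xi(z)+\xi(w)}
\]
is a positive semidefinite matrix on $\C^F$.
\end{lem}

\begin{proof}
Let $E$ be the projection onto the sites $-1,0$. Given $h\in\C^F$, put
\begin{equation}\label{eq:Delta}
\Delta=\sigma E\otimes\Big(\frac{h(z)\overline{h(w)}}{\xi(z)+\xi(w)}\Big)_{z,w}.
\end{equation}
Then $P\Delta+\Delta P=E\otimes hh^*$ and $\tr(A_1\Delta)=h^*\mathsf mh$. For $\mu>0$ we have $p(P-\mu\Delta,Q)\succeq-\mu^2\|\Delta\|^2$. Thus $(1+\mu^2\|\Delta\|^2)^{-1/2}(P-\mu\Delta,Q)$ lies in $\cD_p^\infty$, and \eqref{eq:trace} gives $\mu\,h^*\mathsf mh+O(\mu^2)\ge0$.
\end{proof}

For a finitely supported self-adjoint $Z$, define
\begin{equation}\label{eq:LZ}
\begin{split}
L_Z={}&Zp+(x_1-P)Z(x_1-P)+(x_2^2-\nu)Z(x_2^2-\nu)\\
&+(x_2-Q)(\nu Z+Z\nu)(x_2-Q).
\end{split}
\end{equation}
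The nonlinear terms cancel. With $Z'=\nu Z+Z\nu$, the coefficients are
\[
A_0=Z+PZP+\nu Z\nu+QZ'Q,\qquad A_1=PZ+ZP,\qquad A_2=QZ'+Z'Q .
\]
Since $\tr(A_0-A_1P-A_2Q)=\tr Z(I-P^2-Q^4)=0$, the pencil $L_Z$ is tangent whenever it is positive. Its multiplier is $\Tr Z$.

\subsection{Choice of Nodes}\label{ssec:nodes}
Fix $\nu_0\in(0,1)$ and $R\ge200/\nu_0$, and put
\[
\nu(z)=(R+\nu_0)e^z-R .
\]
The imaginary axis is mapped onto a circle through $\nu_0$ which has $0$ and $-1$ inside and $1$ outside. On this circle $|\nu|^2=2R\nu_0+\nu_0^2-2R\re\nu$, so
\begin{equation}\label{eq:circle}
\re\nu>0\quad\text{or}\quad|\nu|\ge20 .
\end{equation}
The functions $\xi$ and $\eta$ extend holomorphically to a vertical strip $\Sigma$ about the imaginary axis, and
\begin{equation}\label{eq:flip}
\xi(z+2\pi i)=-\xi(z).
\end{equation}
For small $\epsilon_0>0$ let
\[
\Omega=\Big\{z:\frac{|\re z|}{\epsilon_0}+\frac{|\im z|}{3\pi}<1\Big\},\qquad \overline\Omega\subseteq\Sigma .
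\]
From now on the nodes are points of $\mathcal I=[-\epsilon_0/2,\epsilon_0/2]$.

Let $\varphi$ map $\Omega$ conformally onto the unit disc, with $\varphi(0)=0$ and $\varphi'(0)>0$. It is real on $\mathcal I$. Put $k(z,w)=(1-\varphi(z)\varphi(w))^{-1}$. The real positive definite matrix $K=(k(z,w))_{z,w\in F}$ defines two mutually dual norms on $\C^F$,
\[
|v|^2=v^*Kv,\qquad\|f\|_F^2=f^*K^{-1}f .
\]
The second is the least norm of an extension of $f$ in the Hardy space $H^2$ with orthonormal basis $1,\varphi,\varphi^2,\dots$. Hence multiplication by $\psi\in H^\infty(\Omega)$ has norm at most $\|\psi\|_\infty$ for both norms.

Choose $\zeta\in\Omega$ with $\im\zeta=\pi$. Then $\nu(\zeta)=-s$ with $s>1$, so \emph{both $\xi(\zeta)$ and $\eta(\zeta)$ are imaginary}. Put
\[
r(z)=\frac1{z-\zeta}\quad(z\in F),\qquad\delta=\|r\|_F^{-1},
\]
and view $r$ as a column vector. Below, $c,C$ denote positive constants independent of $F$ and of the integer $N$ introduced next. Division by $z-\zeta$ gives
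\begin{equation}\label{eq:eigen}
\|\psi r-\psi(\zeta)r\|_F\le C\|\psi\|_\infty\qquad(\psi\in H^\infty(\Omega)).
\end{equation}
We also have
\begin{equation}\label{eq:delta}
\delta\le Ce^{-c|F|}.
\end{equation}
To see this, note that $\delta^{-1}\ge c$ by evaluation at one node. Let $f\in H^2$ extend $r$ with norm $\delta^{-1}$. The function $1-(z-\zeta)f$ has norm at most $C\delta^{-1}$, vanishes on $F$ and equals $1$ at $\zeta$. Now factor out the Blaschke product of $F$, whose modulus at $\zeta$ is at most $e^{-c|F|}$.

\subsection{The Construction}
For $N\ge2$ consider the sets of sites
\begin{gather*}
J^-=[-2N+2,2N-3],\quad J=[-2N,2N-1],\quad J^+=[-2N-2,2N+1],\\
\partial=\{-2N-1,\,-2N,\,2N-1,\,2N\}.
\end{gather*}
Given $M\ge1$, define weights by $t_{2j}=10M^j$, $t_{2j+1}=M^j$ and $t_{-1-j}=t_j$ for $j\ge0$.

\begin{prop}\label{prop:pencil}
If $\epsilon_0$ is small enough, then for each $\zeta$ as above there are positive constants $M,c_0,C_0,C$ such that the following holds for all $F$ and $N$. Let $Z$ be block diagonal with
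\[
Z_{jj}=\mathbf 1_J(j)\,\big(t_jK+c_0\delta\,rr^*\big)+\mathbf 1_\partial(j)\,C_0M^N|F|\,\delta^{-1}I .
\]
Then $L_Z$ is tangent and supported in $J^+$. Its constant term is block diagonal in the sites, and
\begin{equation}\label{eq:A0}
(A_0)_{jj}\preceq CM^NK\qquad(j\in J^-).
\end{equation}
\end{prop}

Measured against $K$, the term $\delta rr^*$ in the multiplier has size $\delta^{-1}$. The bound \eqref{eq:A0} does not involve $\delta$.

\begin{proof}
Let $X\in\cD_p(n)$ and let $v\in\ell^2(\Z)\otimes\C^F\otimes\C^n$ be finitely supported. Put
\[
\omega=p(X)^{1/2}v,\quad\alpha=(X_1-P)v,\quad\beta=(X_2-Q)v,\quad b=(X_2^2-\nu)v .
\]
These vectors satisfy
\begin{equation}\label{eq:rel}
b=(X_2+Q)\beta,\qquad p(X)^{1/2}\omega+(X_1+P)\alpha+(X_2^2+\nu)b=0 .
\end{equation}
By \eqref{eq:LZ}, $\langle L_Z(X)v,v\rangle=\sum_j\cQ_j(Z_{jj})$, where
\[
\cQ_j(T)=\langle T\omega_j,\omega_j\rangle+\langle T\alpha_j,\alpha_j\rangle+\langle Tb_j,b_j\rangle+\langle(\nu T+T\nu)\beta_j,\beta_j\rangle .
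\]
Write $\cE_j=|\omega_j|^2+|\alpha_j|^2+|b_j|^2+|\beta_j|^2$, with the norm given by $K\otimes I$.

\smallskip\noindent\emph{Step 1: the terms $t_jK$.}
First let $y\in[-1,1]$, and let $\nu,\eta$ be the values at a point of $[-3\pi i,3\pi i]$. For scalars $\beta,\beta'$ put $b=y\beta+\eta\beta'$ and $b'=y\beta'+\eta\beta$. We claim that the form
\begin{equation}\label{eq:form}
10\big(|b|^2+2\re\langle\nu\beta,\beta\rangle\big)+|b'|^2+2\re\langle\nu\beta',\beta'\rangle+\tfrac14|(y^2+\nu)b'|^2
\end{equation}
is positive definite in $(\beta,\beta')$. This is clear if $\re\nu>0$. Otherwise $|\nu|\ge20$ by \eqref{eq:circle}, and $(y^2-\nu)\beta=yb-\eta b'$ gives $2|\nu||\beta|^2\le\frac14|b|^2+5|b'|^2$. The same holds with primed and unprimed letters exchanged. So \eqref{eq:form} is at least $2|b|^2+40|b'|^2$, proving the claim. By compactness it is at least $c(|\beta|^2+|\beta'|^2)$, with $c$ independent of $\epsilon_0$.

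Let $T$ be multiplication by $z$ on the Hilbert space $(\C^F,|\cdot|)$. For real $t$ we have $\|e^{tT}\|\le e^{\epsilon_0|t|}$ and $\|e^{itT}\|\le e^{3\pi|t|}$. Hence $T$ is within $\epsilon_0$ of the normal operator $T_0=i\im T$, whose spectrum lies in $[-3\pi i,3\pi i]$. By the spectral theorem, the lower bound for \eqref{eq:form} holds with $X_2,\eta(T_0),\nu(T_0)$ in place of $y,\eta,\nu$. Cauchy's formula on a fixed contour in $\Sigma$ gives $\|\eta(T)-\eta(T_0)\|=O(\epsilon_0)$ uniformly in $F$, and likewise for $\nu$. So for small $\epsilon_0$ the bound holds for $T$ too, with half the constant.

Apply this to $(\beta_j,\beta_{j+1})$ with $j\ge0$ even. At the site $j+1$, \eqref{eq:rel} gives
\[
\tfrac14|(X_2^2+\nu)b_{j+1}|^2\le\tfrac34\big(|\omega_{j+1}|^2+|\alpha_{j+1}|^2\big)+C|\alpha_{j+2}|^2 .
\]
Therefore
\[
10\cQ_j(K)+\cQ_{j+1}(K)\ge c(\cE_j+\cE_{j+1})-C\cE_{j+2}.
\]
Take $M\ge\max\{1,2C/c\}$, multiply by $M^{j/2}$ and sum. The reflection $j\mapsto-1-j$ commutes with $\sigma$ and $\tau$, so the negative sites behave in the same way. We get
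\begin{equation}\label{eq:step1}
\sum_{j\in J}\cQ_j(t_jK)\ge c\sum_{j\in J}\cE_j-CM^N\sum_{j\in\partial}\cE_j .
\end{equation}

\smallskip\noindent\emph{Step 2: the terms $\delta rr^*$.}
Let a hat denote application of $r^*$ to the factor $\C^F$, so that $\|\hat v_j\|\le\delta^{-1}|v_j|$. The operators $P_0=\overline{\xi(\zeta)}\sigma$ and $Q_0=\overline{\eta(\zeta)}\tau$ are skew-adjoint, with $P_0^2=1-s^2$ and $Q_0^2=-s$. By \eqref{eq:eigen} and \eqref{eq:rel},
\begin{align*}
u:=p(X)^{1/2}\hat\omega+(X_1+P_0)\hat\alpha&\approx(s-X_2^2)\hat b&&\text{on each $\sigma$-edge},\\
\hat b\approx(X_2+Q_0)\hat\beta,\qquad\widehat{\nu\beta}&\approx-s\hat\beta&&\text{on each $\tau$-edge}.
\end{align*}
On an edge $\{i,j\}$, the sign $\approx$ means that the difference has norm at most $C(\cE_i+\cE_j)^{1/2}$. Exchanging the two sides in the quadratic expressions below thus costs at most $C\delta^{-1}(\cE_i+\cE_j)$.

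The row $\big(p(X)^{1/2},\ X_1+P_0\big)$ times its adjoint is $s^2-X_2^4\succ0$. So on a $\sigma$-edge
\[
\|\hat\omega\|^2+\|\hat\alpha\|^2+\|\hat b\|^2\ge\langle(s^2-X_2^4)^{-1}u,u\rangle+\|\hat b\|^2 ,
\]
and up to the stated cost the right side is $2s\langle(s+X_2^2)^{-1}\hat b,\hat b\rangle$. On a $\tau$-edge, this last expression equals $2s\|\hat\beta\|^2$ up to the stated cost, because $(X_2+Q_0)^*(X_2+Q_0)=s+X_2^2$. It therefore cancels the fourth term of $\cQ_j(rr^*)$.

Now $J$ is a union of $\tau$-edges and $J\setminus\partial$ is a union of $\sigma$-edges. At each of the two sites in $J\cap\partial$ we lose at most $C\delta^{-2}\cE_j$. Hence
\begin{equation}\label{eq:step2}
\sum_{j\in J}\cQ_j(\delta rr^*)\ge-C\sum_{j\in J}\cE_j-C\delta^{-1}\sum_{j\in\partial}\cE_j .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Since $\nu\ge c$ on $\mathcal I$ and $\|K\|\le C|F|$, we have $\cQ_j(I)\ge c|F|^{-1}\cE_j$. By \eqref{eq:step1} and \eqref{eq:step2}, $L_Z$ is positive if $c_0$ is small and $C_0$ is large.

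If $j\in J^-$, then $j,\sigma j,\tau j\in J\setminus\partial$. The terms $t_iK$ contribute at most $CM^NK$ to $(A_0)_{jj}$. By \eqref{eq:eigen}, the terms $c_0\delta rr^*$ contribute at most $CK$ plus $c_0\delta rr^*$ times
\[
1+|\xi(\zeta)|^2+s^2-2s|\eta(\zeta)|^2=1+(s^2-1)+s^2-2s^2=0 .
\]
This proves \eqref{eq:A0}.
\end{proof}

\section{The Exponential Rate is Sharp}\label{sec:lower}

\begin{thm}\label{thm:lower}
For $p=1-x_1^2-x_2^4$ there is a $C$ such that $\varepsilon_d(p)\ge e^{-Cd}$ for all $d\ge1$. Thus no relaxation is exact, and $\varepsilon_d(p)=e^{-\Theta(d)}$.
\end{thm}

We need a state that is strictly feasible with an explicit margin. The use of Fock space for this purpose is standard; see for example \cite{JKM}.

\begin{lem}\label{lem:fock}
There is a state $\psi$ on $\C\langle x_1,x_2\rangle$ with $\psi(x_1)=\psi(x_2)=0$ and $(\psi(\alpha^*p\beta))_{|\alpha|,|\beta|\le d}\succeq2^{d+1}800^{-d}I$ for all $d\ge1$.
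\end{lem}

\begin{proof}
Let $l_1,l_2$ be the creation operators on the Fock space with basis $(e_\alpha)$. Put $W_i=(l_i+l_i^*)/4$ and $\psi(f)=\langle f(W)e_\varnothing,e_\varnothing\rangle$. Then $p(W)\succeq\frac12$. From $e_{x_i\alpha}=4W_ie_\alpha-l_i^*e_\alpha$ we get $e_\alpha=u_\alpha(W)e_\varnothing$, where $u_\alpha$ has degree $|\alpha|$ and its coefficients have $\ell^1$ norm at most $5^{|\alpha|}$. The $u_\alpha$ with $|\alpha|\le d$ form a basis of the polynomials of degree at most $d$. So the coefficients of such a polynomial $f$ have $\ell^2$ norm at most $5^d2^{(d+1)/2}\|f(W)e_\varnothing\|$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply Proposition \ref{prop:pencil} with $\nu_0=\frac12$, $R=400$, $\zeta=i\pi$, $N=d+2$, and $m\ge2$ equally spaced nodes including the endpoints of $\mathcal I$. The Lagrange polynomials of these nodes are bounded by $e^{Cm}$ on $\Omega$. Hence $K^{-1}\preceq e^{Cm}I$, $\delta^{-1}\le e^{Cm}$ and $\tr A_0\le e^{C(m+d)}$.

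Put $h=\delta K^{-1}r$, so that $|h|=1$ and $r^*h=\delta^{-1}$. Define $\Delta$ by \eqref{eq:Delta}. Then $\|\Delta\|\le e^{Cm}$ and
\[
\tr(A_1\Delta)=h^*(\Tr Z)h\ge2c_0\delta^{-1}.
\]
For $0<\mu\le\|\Delta\|^{-1}$ consider the infeasible point $X=(P+\mu\Delta,Q)$. It has $-p(X)=\mu E\otimes hh^*+\mu^2\Delta^2\succeq0$. Define
\[
T=800^d\sum_{|\alpha|\le d}(X^\alpha)^*(-p(X))X^\alpha,\qquad Y_\alpha=X^\alpha+\psi(\alpha)T .
\]
The matrix $T$ is supported in $J^-$, and the Hankel matrices of $Y$ are positive semidefinite. There are fewer than $2^{d+1}$ words of length at most $d$, so
\[
\big((X^\alpha)^*p(X)X^\beta\big)_{|\alpha|,|\beta|\le d}\succeq-2^{d+1}800^{-d}\,I\otimes T .
\]
By Lemma \ref{lem:fock} the localizing matrix of order $d$ is positive semidefinite as well. After compression to the sites $J^+$, the matrices $(I+T)^{-1/2}Y_\alpha(I+T)^{-1/2}$ thus form an element of $\cL_p(n;d)$.

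If $\varepsilon_d=\varepsilon_d(p)$ is finite, its first moments divided by $1+\varepsilon_d$ lie in $\cmco\cD_p$. Inequality \eqref{eq:trace} holds on this set too. Applying it to the positive pencil $(I+T)^{1/2}L_Z(I+T)^{1/2}$ gives
\begin{equation}\label{eq:gap}
(1+\varepsilon_d)\big(\tr A_0+\tr(A_0T)\big)\ge\tr A_0+2c_0\mu\delta^{-1}.
\end{equation}

A word of length at most $d$ in $P,Q$ sends $e_0\otimes h$, and likewise $e_{-1}\otimes h$, to a vector at a single site of $J^-$ whose norm $|\cdot|$ is at most $C^d$. Expanding in $\mu$ and using \eqref{eq:A0} for the linear term, we find
\[
\tr(A_0T)\le\mu e^{C_1d}+\mu^2e^{C(m+d)},
\]
with $C_1>0$ independent of $m$. By \eqref{eq:delta} we can choose $m=C_2d$ so that $c_0\delta^{-1}\ge e^{C_1d}$. Then choose $\mu=e^{-C_3d}$ so small that $\mu\|\Delta\|\le1$ and the quadratic term is at most $\mu/2$. Now \eqref{eq:gap} yields $\varepsilon_de^{Cd}\ge\mu/2$. The matching upper bound is Theorem \ref{thm:main}.
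\end{proof}

\section{The Hull of the TV Screen has no Exact Lift}\label{sec:nolift}

\begin{thm}\label{thm:nolift}
For $p=1-x_1^2-x_2^4$, no free spectrahedrop has closure $\cmco\cD_p$. In particular, neither $\mco\cD_p$ nor its closure is a free spectrahedrop.
\end{thm}

The multiplier of a tangent pencil has the denominator $\xi(z)+\xi(w)$, which vanishes when $z-w=2\pi i$. We show that a lift, together with Lemma \ref{lem:mult}, forces this singularity to be removable. The pencils of Proposition \ref{prop:pencil} show that it is not.

\subsection{Certificates}
Suppose the theorem fails. The spectrahedrop has $0$ in its interior, so it is the projection onto $x_1,x_2$ of $\cD_\Lambda$ for a monic pencil $\Lambda=I-\sum_{i\ge1}\Lambda_ix_i$. We may assume that $\Lambda$ has the constant $1$ as a direct summand. Let $q$ be its size and put $\Lambda_0=I$.

For a finitely supported matrix $G=(G_{ab})_{a,b\le q}$ on $\C^q\otimes\ell^2(\Z)\otimes\C^F$, set
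\[
A_i(G)=\sum_{a,b}(\Lambda_i)_{ab}G_{ab}.
\]
Call $G$ \textbf{admissible} if $A_i(G)=0$ for all $i\ge3$. This is a condition on each node block separately. If also $G\succeq0$, we call $G$ a \textbf{certificate} for the pencil $A_0(G)-A_1(G)x_1-A_2(G)x_2$. Note that then $G\preceq qI\otimes A_0(G)$.

A pencil is positive if and only if it has a certificate, which can be taken with the same support (compare \cite{HKM12}). Indeed, a certificate is the Choi matrix of a completely positive map taking $\Lambda$ to the pencil. Conversely, let the pencil be positive, and suppose $I\otimes T_0-\sum\Lambda_i\otimes T_i\succeq0$ with self-adjoint $T_i$. The summand $1$ gives $T_0\succeq0$. Normalizing by $(T_0+\epsilon)^{-1/2}$ and letting $\epsilon\to0$ gives $A_0\otimes T_0-A_1\otimes T_1-A_2\otimes T_2\succeq0$. So $\Lambda_i\mapsto A_i$ for $i\le2$, and $\Lambda_i\mapsto0$ for $i\ge3$, is well defined and completely positive. Extend it by Arveson's theorem \cite{Pau02} and take the Choi matrix.

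Consider a single node, with value $\nu\in(0,1)$, and a finite set $W$ of sites. Let $\cU_W(\nu)\subseteq\C^q\otimes\C^W$ be the sum of the ranges of all certificates, supported in $W$, of tangent pencils. One such certificate has range equal to $\cU_W(\nu)$. The set of pairs $(\nu,v)$ with $v\in\cU_W(\nu)$ is semialgebraic. Let $S$ be the shift by two sites. It commutes with $\sigma$ and $\tau$, so $S\cU_W(\nu)=\cU_{W+2}(\nu)$.

\begin{lem}\label{lem:local}
For each $\nu\in(0,1)$ and all large $N$ there is a $\fd=\sum_{l=0}^{N-2}\fd_lS^l$, with $\fd_0=1$, such that
\begin{equation}\label{eq:local}
v\in\cU_{J^+}(\nu),\ \ v|_{J^-}=0\quad\Longrightarrow\quad\fd v\in\cU_{[-5N,-2]}(\nu)+\cU_{[1,5N]}(\nu).
\end{equation}
\end{lem}

\begin{proof}
The finitely supported vectors form a free module of rank $2q$ over the principal ideal domain $\C[S,S^{-1}]$, and $\cU=\bigcup_W\cU_W(\nu)$ is a submodule. By the Smith normal form there are a basis $v_1,\dots,v_{2q}$, an index $t\ge0$ and a $\fd\ne0$ such that $\cU$ lies in the span of $v_1,\dots,v_t$ and contains $\fd v_1,\dots,\fd v_t$. After multiplication by a unit, $\fd$ is a polynomial in $S$ with constant term $1$.

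If $v$ is supported in $J^+\setminus J^-$, its coordinates in this basis involve only powers $S^l$ with $\big||l|-N\big|$ bounded independently of $N$. If also $v\in\cU$, then $\fd v$ is a linear combination of the corresponding vectors $S^l\fd v_a$ with $a\le t$. For large $N$ each of them lies in one of the two spaces in \eqref{eq:local}.
\end{proof}

Fix an $N\ge2$ that works for infinitely many $\nu$. Condition \eqref{eq:local} is semialgebraic in $(\nu,\fd)$, so $N$ works on an interval, where $\fd$ can be chosen semialgebraically. The orthogonal projection $U$ onto $\cU_{J^+}(\nu)$ is semialgebraic as well. On a smaller interval, the entries of $\fd$ and $U$ are analytic algebraic functions of $\nu$ \cite{BCR98}. They continue analytically along every path that avoids some finite subset of $\C$.

Choose $\nu_0$ in this interval and outside the finite set. The circles $|\nu+R|=R+\nu_0$ meet only at $\nu_0$, so one with $R\ge200/\nu_0$ avoids the finite set. Use these values in Subsection \ref{ssec:nodes}. If $\Sigma$ is narrow enough, then substituting $\nu=\nu(z)$ gives holomorphic functions $U(z)$ and $\fd_l(z)$ on $\Sigma$. Put $\fd_l^\#(z)=\overline{\fd_l(\bar z)}$.

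Now fix a small $\epsilon_0$ as in Proposition \ref{prop:pencil}. The nodes will be the terms of a dense sequence of distinct points of $\mathcal I$, and $F_m$ is the set of the first $m$ of them. The point $\zeta$ is chosen later.

\subsection{Two Formulas for the Multiplier}
For nodes $z,w$, let $\cS(z,w)$ be the space of matrices $H$ on $\C^q\otimes\C^{J^+}$ satisfying
\begin{equation}\label{eq:system}
U(z)H=H=HU(w),\qquad A_i(H)=0\quad(i\ge3).
\end{equation}
Write $H^-$ for the compression of $H$ to $\C^n:=\C^q\otimes\C^{J^-}$. The linear form
\[
a(z,w)[H^-]=\sum_{l,l'}\fd_l(z)\fd^\#_{l'}(w)\Tr\big(\sigma S^lA_1(H)S^{-l'}\big)
\]
depends only on $H^-$, since $0\le l,l'\le N-2$.

\begin{lem}\label{lem:kernel}
There are a Hilbert space $\mathcal K$ and linear maps $\phi(z):\C^n\to\mathcal K$ such that, for all nodes $z,w$ and all $H\in\cS(z,w)$,
\[
a(z,w)[H^-]=(\xi(z)+\xi(w))\,\tr\big(\phi(z)H^-\phi(w)^*\big).
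\]
\end{lem}

\begin{proof}
Let $W=[-5N,5N]$, and write $\cU_W(z)$ for $\cU_W(\nu(z))$. For each node fix a certificate $G_z$ of a tangent pencil with range $\cU_W(z)$. The admissible operators on $\bigoplus_{z\in F_m}\cU_W(z)$ form a $*$-closed space containing the positive definite element $\bigoplus G_z$. Any certificate $G$ in this space is dominated by a multiple of $\bigoplus G_z$. Applying \eqref{eq:trace} to $G$ and to the difference shows that the pencil of $G$ is tangent.

By Lemma \ref{lem:mult}, the sum of all entries of the multiplier is a positive functional on this space. By Krein's extension theorem it has the form $G\mapsto\tr(\kappa_mG)$ with $\kappa_m\succeq0$. Taking $G$ with a single nonzero node block, we get
\begin{equation}\label{eq:kappa}
\Tr(\sigma A_1(H))=(\xi(z)+\xi(w))\tr(\kappa_m(w,z)H)
\end{equation}
for every admissible $H:\cU_W(w)\to\cU_W(z)$. The choice $H=G_z$ bounds $\kappa_m(z,z)$ independently of $m$. A subsequence of $(\kappa_m)$ therefore converges pointwise to a positive semidefinite kernel on all nodes that satisfies \eqref{eq:kappa}. Factor it as $f(w)^*f(z)$, with $f(z):\cU_W(z)\to\mathcal K$.

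The left side of \eqref{eq:kappa} vanishes if $H$ is supported away from the sites $-1,0$. Applied to certificates, this shows that $f(z)$ vanishes on $\cU_{[-5N,-2]}(z)$ and on $\cU_{[1,5N]}(z)$. Also $\fd(z)\cU_{J^+}(z)\subseteq\cU_W(z)$. By \eqref{eq:local} there is a linear map $\phi(z)$ with $f(z)\fd(z)v=\phi(z)(v|_{J^-})$ for $v\in\cU_{J^+}(z)$. Now apply \eqref{eq:kappa} to $\fd(z)H\fd(w)^*$.
\end{proof}

We know nothing about the regularity of $\phi$, so we single out the directions in which it is holomorphic. Let $\mathcal T$ be the space of holomorphic $v:\Omega\to\C^n$ such that $\phi(z)v(z)$ extends from the nodes to a holomorphic map $\Omega\to\mathcal K$. Let the columns of $\Gamma$ be a maximal subset of $\mathcal T$ that is independent over the meromorphic functions on $\Omega$. There are a holomorphic matrix $\Gamma'$ and a holomorphic function $\gamma\not\equiv0$ with $\Gamma'\Gamma=\gamma I$. Put
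\[
\Pi=\gamma I-\Gamma\Gamma',
\]
with $\gamma=1$ and $\Pi=I$ if $\mathcal T=0$. Then $\Pi v=0$ for all $v\in\mathcal T$.

Let $\cR$ be the ring of holomorphic functions of $(z,w)\in\Omega\times\Sigma$, and put $u=z-w-2\pi i$. The zero set of $u$ is a copy of $\Omega$, and the order of vanishing along it is a discrete valuation on the fraction field $\mathbb F$ of $\cR$. Let $\mathcal O\subseteq\mathbb F$ be the valuation ring.

\begin{lem}\label{lem:nopole}
There are an integer $e\ge0$, a function $\chi\in\cR$ not divisible by $u$, and linear forms $b,b'$ with coefficients in $\cR$, such that
\[
u^e\Big(\chi\,\tr\big(\phi(z)H^-\phi(w)^*\big)-b[H^-]\Big)=b'[\Pi(z)H^-]
\]
for all nodes $z,w$ and all $H\in\cS(z,w)$.
\end{lem}

\begin{proof}
Regard \eqref{eq:system} as a linear system over $\mathbb F$. Let $\mathbb E\subseteq\mathbb F^{n\times n}$ consist of the corners $H^-$ of those solutions $H$ that satisfy $\Pi(z)H^-=0$. We claim that $u$ divides $a[H^-]$ whenever $H^-\in\mathbb E$ has entries in $\cR$.

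Choose $0\ne\chi_1\in\cR$ such that $\chi_1H$ has entries in $\cR$. Its values at pairs of nodes lie in $\cS(z,w)$. Since $\gamma H^-=\Gamma\Gamma'H^-$, Lemma \ref{lem:kernel} shows that $\chi_1$ times
\begin{equation}\label{eq:bracket}
\gamma(z)\,a[H^-]-(\xi(z)+\xi(w))\tr\big((\phi\Gamma)(z)\,\Gamma'(z)H^-\phi(w)^*\big)
\end{equation}
vanishes at all pairs of nodes. For a fixed node $w$, the expression \eqref{eq:bracket} extends holomorphically to $z\in\Omega$, by the definition of $\mathcal T$. For all but finitely many nodes $w$ we have $\chi_1(\cdot,w)\not\equiv0$, and then \eqref{eq:bracket} vanishes on $\Omega$. If $|w|<\epsilon_0/3$, we may set $z=w+2\pi i$, and the second term drops out by \eqref{eq:flip}. By the identity theorem $\gamma\,a[H^-]$ vanishes on $\{u=0\}$. As $\gamma\not\equiv0$, the claim follows.

By \eqref{eq:flip}, and because $\xi$ is not constant, $\xi(z)+\xi(w)$ has valuation one. So the form $a/(\xi(z)+\xi(w))$ maps $\mathbb E\cap\mathcal O^{n\times n}$ into $\mathcal O$. This module is a direct summand of $\mathcal O^{n\times n}$, since the quotient is finitely generated and torsion free. Hence the form agrees on $\mathbb E$ with a form $b_0$ whose coefficients lie in $\mathcal O$.

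As a form in $H$, the difference $a/(\xi(z)+\xi(w))-b_0$ is therefore an $\mathbb F$-linear combination of the entries of $\Pi H^-$ and the equations \eqref{eq:system}. Multiply by a common denominator $u^e\chi$, where $u\nmid\chi$ and $b=\chi b_0$ has coefficients in $\cR$. Evaluate at a pair of nodes, where $\xi(z)+\xi(w)>0$, and use Lemma \ref{lem:kernel}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nolift}}
The points $(\zeta,\bar\zeta)$ with $\zeta\in\Omega$ and $\im\zeta=\pi$ form a segment in $\{u=0\}$. Choose one with $\chi(\zeta,\bar\zeta)\ne0$. Apply Proposition \ref{prop:pencil} with this $\zeta$, the fixed $N$, and $F=F_m$. Write $\delta_m$ for $\delta$, so that $\delta_m\to0$ by \eqref{eq:delta}. Constants may now depend on $N$.

Let $G_m$ be a certificate of $L_Z$ supported in $J^+$. Each $G_m(z,z)$ certifies a tangent pencil, so its range lies in $\cU_{J^+}(z)$. Since $G_m\succeq0$, it follows that $G_m(z,w)\in\cS(z,w)$. As $A_1=PZ+ZP$ and $S$ commutes with $\sigma$, Lemma \ref{lem:kernel} gives
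\begin{equation}\label{eq:value}
\tr\big(\phi(z)G_m^-(z,w)\phi(w)^*\big)=D_1(z,w)k(z,w)+\frac{\delta_mD(z,w)}{(z-\zeta)(w-\bar\zeta)},
\end{equation}
where
\[
D_1=\sum_l(t_{-2l}+t_{-2l-1})\fd_l(z)\fd_l^\#(w),\qquad D=2c_0\sum_l\fd_l(z)\fd_l^\#(w).
\]
Note that $D(\zeta,\bar\zeta)\ge2c_0$, since $\fd_0=1$.

By \eqref{eq:A0}, $0\preceq G_m^-\preceq CI\otimes K$. Let $\mathbf k(z)=I_n\otimes(1,\varphi(z),\varphi(z)^2,\dots)$. By Douglas' factorization lemma there are operators $0\preceq B_m\preceq C$ on $\C^n\otimes\ell^2$ with
\begin{equation}\label{eq:douglas}
G_m^-(z,w)=\mathbf k(z)B_m\mathbf k(w)^* .
\end{equation}
We use \eqref{eq:douglas} to define $G_m^-(z,w)$ for all $z\in\Omega$. As functions of $w\in F_m$, its entries have norm $\|\cdot\|_{F_m}$ at most $C\|\mathbf k(z)\|$.

Pass to a subsequence along which $B_m\to B$ weakly, and put $\Psi(z)=\mathbf k(z)B^{1/2}$. By \eqref{eq:value}, the Hilbert--Schmidt operators $\phi(z)\Psi(z)$ have Gram kernel $D_1k$ on the nodes. This is also the Gram kernel of the holomorphic vector function
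\[
z\mapsto\big((t_{-2l}+t_{-2l-1})^{1/2}\,\fd_l(z)\varphi(z)^j\big)_{l,j}.
\]
So a partial isometry carries this function to $\phi\Psi$ on the nodes, and $\phi\Psi$ extends holomorphically to $\Omega$. Thus the columns of $\Psi$ lie in $\mathcal T$, and $\Pi\Psi=0$. Consequently $\|\Pi(z)\mathbf k(z)B_m^{1/2}\|\to0$ for each $z$, and entrywise
\begin{equation}\label{eq:small}
\|\Pi(z)G_m^-(z,\cdot)\|_{F_m}\longrightarrow0 .
\end{equation}

The function $\bar r(w)=(w-\bar\zeta)^{-1}$ has $\|\bar r\|_{F_m}=\delta_m^{-1}$, because $K$ is real. Choose a functional $\lambda_m$ of norm one for $\|\cdot\|_{F_m}$ with $\lambda_m(\bar r)=\delta_m^{-1}$. As in \eqref{eq:eigen},
\begin{equation}\label{eq:eval}
\delta_m\lambda_m(\psi\bar r)\longrightarrow\psi(\bar\zeta)\qquad(\psi\in H^\infty(\Omega)).
\end{equation}
The functions
\[
f_m(z)=\lambda_m\Big(b(z,\cdot)[G_m^-(z,\cdot)]-(\chi D_1k)(z,\cdot)\Big)
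\]
are holomorphic on $\Omega$ and locally bounded uniformly in $m$. By Montel's theorem a subsequence converges to a holomorphic function $f$.

Let $z$ be a node with $z>\epsilon_0/3$. Then $z-2\pi i\notin\overline\Omega$, so $u(z,\cdot)$ is invertible in $H^\infty(\Omega)$. Apply Lemma \ref{lem:nopole} to $H=G_m(z,w)$, divide by $u^e$, and apply $\lambda_m$ in the variable $w$. The right side tends to $0$ by \eqref{eq:small}. With \eqref{eq:value} and \eqref{eq:eval} we obtain
\[
(z-\zeta)f(z)=\chi(z,\bar\zeta)D(z,\bar\zeta).
\]
These nodes accumulate in $\Omega$, so the identity holds throughout $\Omega$. At $z=\zeta$ the left side vanishes and the right side does not. This contradiction proves the theorem. \qed

\section{Examples}\label{sec:ex}

\subsection{Strictly Star-Shaped Polynomials}
Let $p=I-h$, where $h$ is symmetric and $h(0)=0$. Suppose that $h$ is homogeneous, or that each of its homogeneous components is a sum of hermitian squares. Then $h(X)\preceq I$ implies $h(tX)\preceq tI$ for $0\le t\le1$, so \eqref{eq:star} holds with $c=1$. Direct sums of strictly star-shaped polynomials are strictly star-shaped, and a summand $C-\sum x_j^2$ makes them archimedean.

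Theorem \ref{thm:main} therefore applies to every finite system of homogeneous norm constraints $\|h_i(X)\|\le c_i$, with $c_i>0$, inside a ball. These are relations of the kind studied in \cite{LS12}. They include bounded tuples whose commutators have norm at most a fixed positive number.

\subsection{Strictness Cannot be Dropped}\label{ssec:stengle}
The one-variable polynomial $p=(1-x^2)^3$ is archimedean, and $p(tX)\succ0$ for $X\in\cD_p^\infty$ and $0\le t<1$. Only the linear rate in \eqref{eq:star} fails. Stengle \cite{Ste96} proved that every weighted sum of squares representation of $1+\epsilon-x^2$ has degree at least $c\epsilon^{-1/2}$ for small $\epsilon>0$.

Put $s=1+\varepsilon_d(p)$, and suppose it is finite. The moments of normalized Lebesgue measure on $[-1,1]$ are strictly feasible for $\cL_p(1;d)$. So by semidefinite duality $s\pm x$ are weighted sums of squares of degree $O(d)$. The same is then true of
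\[
2s(s^2-x^2)=(s-x)^2(s+x)+(s+x)^2(s-x).
\]
Hence $\varepsilon_d(p)\ge c\,d^{-2}$ for large $d$, and the convergence is not exponential.

\begin{thebibliography}{EHKM18}

\bibitem[ANT19]{ANT19} V. Alekseev, T. Netzer, A. Thom, Quadratic modules, $C^*$-algebras, and free convexity, \emph{Trans. Amer. Math. Soc.} 372 (2019).

\bibitem[ABRB]{ABRB} A. Almasi, D. Bug\'ar, C. Rouz\'e, P. Brown, Convergence rates of sum-of-Hermitian-squares hierarchies for the Pauli algebra, arXiv:2606.04940.

\bibitem[BR23]{BR23} F. Bach, A. Rudi, Exponential convergence of sum-of-squares hierarchies for trigonometric polynomials, \emph{SIAM J. Optim.} 33 (2023).

\bibitem[B+]{B+} A. Taveira Blomenhofer, S. Gribling, D. Henrion, M. Korda, P. Kumar, V. Magron, L. Slot, L.F. Vargas, J. Vera, Optimal degree bounds for sum-of-squares representations, arXiv:2610.24638.

\bibitem[BCR98]{BCR98} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

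\bibitem[Cha]{Cha} A. Chaturvedi, No finite NPA level characterizes the complete quantum set in the simplest Bell scenario, arXiv:2607.14569.

\bibitem[CFKS]{CFKS} H. Cycon, R. Froese, W. Kirsch, B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem[EHKM18]{EHKM18} E. Evert, J.W. Helton, I. Klep, S. McCullough, Extreme points of matrix convex sets, free spectrahedra and dilation theory, \emph{J. Geom. Anal.} 28 (2018).

\bibitem[GJL]{GJL} M. Gao, Z. Ji, C. Liu, Quantum behaviors are not semialgebraic, arXiv:2609.18865.

\bibitem[HKM12]{HKM12} J.W. Helton, I. Klep, S. McCullough, The convex Positivstellensatz in a free algebra, \emph{Adv. Math.} 231 (2012).

\bibitem[HKM16]{HKM16} J.W. Helton, I. Klep, S. McCullough, Matrix convex hulls of free semialgebraic sets, \emph{Trans. Amer. Math. Soc.} 368 (2016); arXiv:1311.5286.

\bibitem[HM04]{HM04} J.W. Helton, S. McCullough, A Positivstellensatz for non-commutative polynomials, \emph{Trans. Amer. Math. Soc.} 356 (2004).

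\bibitem[JKM]{JKM} A. Jindal, I. Klep, S. McCullough, Operator-valued Positivstellens\"atze on matrix convex sets and free products of finite abelian groups, arXiv:2604.27062.

\bibitem[KLM]{KLM} I. Klep, N. Leijenhorst, V. Magron, Quantitative semidefinite certificates for ground-state energies of Pauli Hamiltonians, arXiv:2605.29959.

\bibitem[KMS]{KMS} I. Klep, S. McCullough, T. \v Strekelj, Duality, extreme points and hulls for noncommutative partial convexity, arXiv:2412.13267.

\bibitem[Las09]{Las09} J.B. Lasserre, Convex sets with semidefinite representation, \emph{Math. Program.} 120 (2009).

\bibitem[LS12]{LS12} T.A. Loring, T. Shulman, Noncommutative semialgebraic sets and associated lifting problems, \emph{Trans. Amer. Math. Soc.} 364 (2012).

\bibitem[Pak]{Pak} A. Pakhunov, No finite level of the NPA hierarchy is exact for the doubly-tilted CHSH functional near the critical tilt, arXiv:2607.13762.

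\bibitem[Pau02]{Pau02} V. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.

\bibitem[PNA10]{PNA10} S. Pironio, M. Navascu\'es, A. Ac\'in, Convergent relaxations of polynomial optimization problems with noncommuting variables, \emph{SIAM J. Optim.} 20 (2010).

\bibitem[Sch18]{Sch18} C. Scheiderer, Spectrahedral shadows, \emph{SIAM J. Appl. Algebra Geom.} 2 (2018).

\bibitem[Ste96]{Ste96} G. Stengle, Complexity estimates for the Schm\"udgen Positivstellensatz, \emph{J. Complexity} 12 (1996).

\end{thebibliography}

\end{document}
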